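\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}[section]
\def\ep{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}
\def\mr{\mathbb R}
\def\mz{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\def\sm{\setminus}
\def\loc{\mathrm{loc}}
\def\fh{f_{\mathrm{hom}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The $\Gamma$-limit of Two-scale Random Non-Convex Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berlyand, Sandier and Serfaty proved an abstract lower bound for random non-convex energies by means of Young measures on micropatterns. We prove a stronger lower bound under weaker hypotheses, and a matching upper bound under local recovery and gluing conditions. The $\Gamma$-limit is a linear functional on the stationary measures whose slopes form a gradient Young measure. Without gluing, the minimal energy may have no limit. The result covers vectorial non-convex Lagrangians and the random Alberti--M\"uller functional. For the latter we also find the next term of the minimal energy, which is Gaussian of order $\sqrt\ep$ in media with finite range of dependence.
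\end{abstract}
\maketitle

\noindent{\bf keywords:} stochastic homogenization, $\Gamma$-convergence, Young measures on micropatterns\\
{\bf MSC classification:} 35B27, 49J45, 60F05

\section{Introduction}
The purpose of this paper is to compute the $\Gamma$-limit of random energies
\begin{equation}\label{energy}
E_\ep^\om(u)=\int_G g_\ep\big(x,\om+\tfrac x\ep,\theta_{x/\ep}u\big)\,dx .
\end{equation}
Here $u$ belongs to an abstract space $X$ on which translations act by $\theta$, the parameter $\om$ describes a stationary medium, and no convexity is assumed.

Two classical problems lead to \eqref{energy}. The first is the random homogenization of integral functionals, due to Dal Maso and Modica \cite{dmm} in the convex case and to Messaoudi and Michaille \cite{memi} in the non-convex one (see \cite{mu87} for periodic media). The second is the study of singular perturbations whose minimizers oscillate on a scale of their own \cite{mu93}. For such problems Alberti and M\"uller \cite{am} introduced Young measures on micropatterns, which record the statistics of the blown-up profiles.

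Berlyand, Sandier and Serfaty \cite{bss} brought the two together, using the ergodic method of \cite{ss}. Their main result \cite[Theorem 1]{bss} states that if the integrands converge uniformly to $g$ in the sense of $\Gamma$-convergence, then almost surely
\begin{equation}\label{old}
\liminf_{\ep\to0}E_\ep^\om(u_\ep)\ge\int_G\alpha(x)\,dx,\qquad
\alpha(x)=\EE\,\inf_{u\in X}\limsup_{R\to\infty}\fint_{B_R}g(x,\om+y,\theta_yu)\,dy .
\end{equation}
They do not address the upper bound in the abstract setting. Moreover \eqref{old} optimizes the profile separately at each $x$. It therefore ignores any compatibility between neighbouring profiles, and it is in general not attained, even for quadratic Lagrangians.

We keep track of this compatibility through the \emph{slope} of a profile, that is, its mean gradient over the whole space. Theorem \ref{lower} shows that every limiting Young measure is stationary, has the law of the medium as a marginal, and has slopes that form a gradient Young measure. It yields the bound
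\begin{equation}\label{new}
\liminf_{\ep\to0}E_\ep^\om(u_\ep)\ge\int_G\fh(x,\nabla v)\,dx,\qquad\text{with}\quad\inf_\xi\fh(x,\xi)=\alpha(x),
\end{equation}
where $v$ is the macroscopic limit of $u_\ep$. The integrands need only satisfy a $\Gamma$-liminf inequality for each fixed $\om$. The uniform convergence and the metrizability property (M) of \cite{bss} are not needed.

Our main result, Theorem \ref{upper}, is the converse. Under local recovery and gluing conditions, \emph{every} such measure of finite energy is generated by a family with the right energy. Thus the energies $\Gamma$-converge, \eqref{new} is optimal, and we can tell exactly when \eqref{old} is attained. One would like a limit theorem under the hypotheses of \cite{bss} alone, but Example \ref{nolimit} shows that there is none. We do not claim that our gluing condition is necessary.

We give two applications. Theorem \ref{vectorial} characterizes the Young measures on micropatterns generated by gradients in a random medium. This carries out, in the vectorial non-convex case, a suggestion made in \cite[Remark 3.1]{bss}. For the random Alberti--M\"uller functional, \cite[Theorem 3]{bss} gives the minimal energy up to $o(1)$. We obtain the full $\Gamma$-limit (Theorem \ref{gammaam}) and a central limit theorem for the minimum (Theorem \ref{clt}).

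The gluing condition is an abstract form of De Giorgi's fundamental estimate \cite{dm}, and we rely on the theory of gradient Young measures of \cite{kp,fmp}. For periodic integral functionals, $\Gamma$-limits on Young measures of the \emph{values} of the gradient were found in \cite{amm,bbs}; stochastic two-scale Young measures appear in \cite{hnv}. Mixtures of stationary states subject to a slope condition were used by Koteck\'y and Luckhaus \cite{kl} for gradient Gibbs measures.

The paper is organized as follows. Section \ref{abs} contains the abstract theorems and the discussion of their hypotheses. Section \ref{int} deals with integral functionals, and Section \ref{amsec} with the Alberti--M\"uller problem.

\section{Abstract Setting}\label{abs}

\subsection{Energies and hypotheses}
Let $G\subset\mr^n$ be a bounded connected Lipschitz open set, normalized by $|G|=1$. Let $1<p<\infty$ and $Q_R=(-R/2,R/2)^n$. The spaces $X$ and $\Om$ are Polish, with jointly continuous actions of $\mr^n$ written $\theta_yu$ and $\om+y$. The distance $d\le1$ of $X$ is complete, and $\PP$ is an invariant ergodic probability on $\Om$. Every Borel action on a standard Borel space embeds in a continuous one \cite{va}, so the topology on $\Om$ is no restriction. We put
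$$Y=\Om\times X,\qquad T_y(\om,u)=(\om+y,\theta_yu).$$

We are given a Borel function $(\ep,x,z)\mapsto g_\ep(x,z)\in[0,\infty]$ on $[0,1]\times G\times Y$, and write $g=g_0$. The stationary integrands of \cite{bss} are the functions $f_\ep^{\om,x}(u,y)=g_\ep(x,T_y(\om,u))$. We denote by $E_\ep^\om(u;A)$ the integral \eqref{energy} restricted to $A\subset G$.

\begin{defi}
A \emph{strain} is a continuous map $D:X\to\mr^{k\times n}$ such that, for every $u$, the field $y\mapsto D(\theta_yu)$ is the gradient of some $V_u\in C^1(\mr^n;\mr^k)$. The \emph{macroscopic field} of $u$ at scale $\ep$ is $\ep V_u(\cdot/\ep)$.
\end{defi}

We fix a strain. The choice $k=0$, meaning no strain, is always allowed. We set
$$D_R(u)=\fint_{Q_R}D(\theta_yu)\,dy,\qquad
\Delta_R(u,\xi)=R^{-p}\min_{c\in\mr^k}\fint_{Q_R}|V_u(y)-\xi y-c|^p\,dy .$$
The lower bound uses two hypotheses.

\medskip\noindent{\bf (H1)} \emph{Coercivity.} There is a Borel function $h:X\to[0,\infty]$ with $g_\ep(x,\om,u)\ge h(u)$ for all $\ep\in[0,1]$ and $|D|^p\le C(1+h)$. Every sequence $(u_j)$ such that $\limsup_j\int_{Q_R}h(\theta_yu_j)\,dy<\infty$ for all $R$ is relatively compact.

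\medskip\noindent{\bf (H2)} \emph{Local lower bound.} There are compact sets $G_1\subset G_2\subset\dots\subset G$ with $|G\sm G_J|\to0$ such that, for every $\om$ and $J$,
$$\liminf_ig_{\ep_i}(x_i,\om,u_i)\ge g(x,\om,u)\quad\text{if $0\le\ep_i\to0$, $x_i\to x$ in $G_J$, and $u_i\to u$.}$$

\noindent The upper bound uses three more.

\medskip\noindent{\bf (H3)} \emph{Slow variable.} There is a bounded Borel function $\rho\ge0$ on $G\times G$, which tends to $0$ with $|x-x'|$ uniformly on each $G_J\times G_J$, such that for all $\ep$ and $z$
$$g_\ep(x,z)\le g_\ep(x',z)+\rho(x,x')\big(1+g_\ep(x',z)\big).$$

\noindent{\bf (H4)} \emph{Local recovery.} For each $x\in\bigcup G_J$ there is a Borel map $(\ep,z)\mapsto r_\ep^x(z)\in X$ with the following property. If $z=(\om,u)$ and $y\mapsto g(x,T_yz)$ is locally integrable, then as $\ep\to0$
$$r_\ep^x(z)\to u,\qquad g_\ep\big(x,T_y(\om,r_\ep^x(z))\big)\to g(x,T_yz)\quad\text{in }L^1_\loc(dy).$$

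\noindent{\bf (H5)} \emph{Gluing.} There is $C_0$ such that the following holds for all $\eta\in(0,\frac12)$, $M>0$, $R\ge R_0(\eta,M)$, $w\in C_c^\infty(\mr^n;\mr^k)$, $0<\ep\le\ep_0(\eta,M,R,w)$ and $\om$. Let $y_i+Q_R$ be disjoint cubes in $G/\ep$. Let $u_i\in X$ be such that
$$e_i(y):=g_\ep\big(\ep(y_i+y),T_y(\om+y_i,u_i)\big)$$
has mean at most $M$ on $Q_R$. Write $Q_R'=Q_{(1-\eta)R}$ and $G'=\bigcup_i\ep(y_i+Q_R')$. Then there is $u\in X$ such that $d(\theta_{y_i+y}u,\theta_yu_i)\le\eta$ for all $i$ and $y\in Q_R'$, and
\begin{equation}\label{glue}
E_\ep^\om(u)\le\ep^n\sum_i\int_{Q_R}e_i+C_0(\mathcal R_1+\mathcal R_2+\mathcal R_3),
\end{equation}
where
$$\mathcal R_1=\ep^n\sum_i\int_{Q_R\sm Q'_R}e_i,\quad
\mathcal R_2=\frac{(\ep R)^n}{\eta^p}\sum_i\Delta_R\big(u_i,\nabla w(\ep y_i)\big),\quad
\mathcal R_3=\int_{G\sm G'}(1+|\nabla w|^p).$$

\medskip
In words, (H5) inserts the patterns $u_i$ in a background of macroscopic field $w$. One pays for the transition layers, for the mismatch of the fields, and for the background. No hypothesis involves $\PP$, so in a non-ergodic medium the results apply to each ergodic component.

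\subsection{Probability measures on profiles}
The \emph{Young measure} of $u$ is the probability on $G\times Y$ given by
$$P_\ep^{\om,u}=\int_G\delta_{(x,T_{x/\ep}(\om,u))}\,dx .$$
Convergence of measures always means weak convergence. A family $(\nu_x)$ of probabilities on $\mr^{k\times n}$ is a \emph{gradient Young measure} if it is generated by a bounded sequence $(w_i)$ in $W^{1,p}(G;\mr^k)$, that is, if the law of $(x,\nabla w_i(x))$ tends to $dx\otimes\nu_x$. It is \emph{homogeneous} if it does not depend on $x$. We use three known results.
\begin{itemize}
\item[(E)] If $\mu$ is ergodic and $\psi\in L^1(\mu)$, then for $\mu$-a.e.\ $z$ the functions $x\mapsto\psi(T_{x/\ep}z)$ converge to $\int\psi\,d\mu$ weakly in $L^1(G)$ \cite[Theorem 7.2]{jko}.
\item[(KP)] $(\nu_x)$ is a gradient Young measure if and only if $\iint|\xi|^pd\nu_x\,dx<\infty$, its barycenter is the gradient of a $W^{1,p}$ function, and $\nu_x$ is a homogeneous gradient Young measure for a.e.\ $x$ \cite{kp}.
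\item[(FMP)] A gradient Young measure is generated by some $w_i\in C_c^\infty(\mr^n;\mr^k)$ with $|\nabla w_i|^p$ equi-integrable on $G$ (by \cite[Lemma 1.2]{fmp} and density).
\end{itemize}

Let $\cM$ be the set of $T$-invariant probabilities on $Y$ whose marginal on $\Om$ is $\PP$. The \emph{slope} of $u$ is $q(u)=\lim D_R(u)$, as $R\to\infty$ through the integers; we put $q(u)=0$ if there is no limit. If $\mu\in\cM$ and $D\in L^p(\mu)$, Wiener's ergodic theorem gives $D_R\to q$ a.e.\ and in $L^p(\mu)$. If $\mu$ is also ergodic, then $q=q_\mu:=\int D\,d\mu$ a.e.

\begin{defi}
A probability $P=\int_G\delta_x\otimes P_x\,dx$ is \emph{admissible}, written $P\in\cA$, if $P_x\in\cM$ for a.e.\ $x$, $D\in L^p(P)$, and the laws $q_\#P_x$ of the slope form a gradient Young measure. The barycenter of the latter is denoted by $\nabla v_P$. We set
$$\cE(P)=\int g\,dP\quad\text{if }P\in\cA,\qquad\cE(P)=+\infty\quad\text{otherwise.}$$
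\end{defi}

\subsection{Lower bound}
\begin{theo}\label{lower}
Assume {\rm(H1)} and {\rm(H2)}. For almost every $\om$ the following holds. If $\ep_j\to0$ and $\sup_jE_{\ep_j}^\om(u_j)<\infty$, then a subsequence of $P_j:=P_{\ep_j}^{\om,u_j}$ converges to some $P\in\cA$. Along it, the macroscopic fields $v_j$ satisfy $\nabla v_j\rightharpoonup\nabla v_P$ in $L^p(G)$, and
\begin{equation}\label{lb}
\liminf_jE_{\ep_j}^\om(u_j;A)\ge\int_{A\times Y}g\,dP\qquad\text{for every Borel set }A\subset G.
\end{equation}
\end{theo}

\begin{proof}
We only require $\om$ to satisfy (E) for countably many functions on $\Om$: a convergence-determining family, and the indicators of the sets $\Om'$ of Step 2. Let $M>0$ bound the energies.

\emph{Step 1: Tightness and invariance.} By (E), the $(x,\om)$-marginal of $P_j$ tends to $dx\otimes\PP$. For the $u$-marginal we argue as in \cite{ss,bss}. Put $H_K(u)=\int_{Q_K}h(\theta_yu)\,dy$. By Fubini's theorem, the integral of $H_K(\theta_{x/\ep_j}u_j)$ over $\{x: x+\ep_jQ_K\subset G\}$ is at most $K^nM$. Hence, given $\delta>0$, the sets
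$$S_N=\{u: H_K(u)\le2^KK^nM/\delta\ \text{ for }K=1,\dots,N\}$$
satisfy $\liminf_jP_j(u\in S_N)\ge1-\delta$.

For every $r>0$, some $S_N$ is covered by finitely many balls of radius $r$. Otherwise we could choose points $u'_N\in S_N$ at mutual distances at least $r$, contradicting (H1). So, for all $\delta$ and $r$, finitely many balls of radius $r$ carry mass at least $1-2\delta$ for every $j$. Since $X$ is complete, $(P_j)$ is tight.

Let $P$ be the limit of a subsequence. For $\chi\in C_c(G)$, $\psi\in C_b(Y)$ and $j$ large,
$$\int\chi\,(\psi\circ T_y-\psi)\,dP_j=\int_G\big(\chi(x-\ep_jy)-\chi(x)\big)\psi\big(T_{x/\ep_j}(\om,u_j)\big)\,dx\longrightarrow0 .$$
Thus $P_x\in\cM$ for a.e.\ $x$.

\emph{Step 2: The energy.} For integers $J,l\ge1$, let $\gamma_{J,l}(x,\om',u)$ be the minimum of $l$ and
$$\inf\big\{g_\ep(x',\om',u')+l|x-x'|+l\,d(u,u'):\ 0\le\ep\le1/l,\ x'\in G_J,\ u'\in X\big\}.$$
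This function is $l$-Lipschitz in $(x,u)$. It is universally measurable in $\om'$, because its strict sublevel sets are projections of Borel sets. On $G_J\times Y$ we have $\gamma_{J,l}\le g_\ep$ for $\ep\le1/l$, and $\liminf_l\gamma_{J,l}\ge g$ by (H2).

Let $\delta>0$ be rational. Apply Lusin's theorem to $\gamma_{J,l}(x,\cdot,u)$ for $(x,u)$ in a countable dense set. This gives a compact set $\Om'$, with $\PP(\Om')\ge1-\delta$, such that $\gamma_{J,l}$ is continuous on $G\times\Om'\times X$. Extend this restriction to a continuous function $\tilde\gamma$ with values in $[0,l]$. For large $j$,
$$E_{\ep_j}^\om(u_j;A)\ge\int_{(A\cap G_J)\times Y}\tilde\gamma\,dP_j-l\,P_j(\om'\notin\Om').$$
All the $P_j$ have the same $x$-marginal, so the integral converges to the same integral for $P$. By (E), the last probability tends to $\PP(\Om\sm\Om')\le\delta$. The left-hand side of \eqref{lb} is therefore at least $\int_{(A\cap G_J)\times Y}\gamma_{J,l}\,dP-2l\delta$. Letting $\delta\to0$, then $l\to\infty$, then $J\to\infty$ gives \eqref{lb}.

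\emph{Step 3: The slopes.} By (H1), $\nabla v_j(x)=D(\theta_{x/\ep_j}u_j)$ is bounded in $L^p(G)$. Hence $D\in L^p(P)$, and by uniform integrability $\nabla v_j\rightharpoonup\int D\,dP_x=\int q\,dP_x$.

After subtracting constants, extend $v_j|_G$ to a bounded sequence in $W^{1,p}(\mr^n)$. Let $w_{j,R}(x)$ be the average of the extension over $x+\ep_jQ_R$. These functions are bounded in $W^{1,p}$ uniformly in $j$ and $R$, and
$$\nabla w_{j,R}(x)=D_R(\theta_{x/\ep_j}u_j)\qquad\text{if }x+\ep_jQ_R\subset G .$$
Since $D_R$ is continuous, the law of $(x,\nabla w_{j,R}(x))$ tends, as $j\to\infty$, to the law of $(x,D_R)$ under $P$. As $R\to\infty$, the latter tends to the law of $(x,q)$. A diagonal sequence thus generates $(q_\#P_x)$, and $P\in\cA$.
\end{proof}

\subsection{Upper bound}
We first show that ergodic patterns are almost affine on large cubes.

\begin{lem}\label{sub}
If $\mu\in\cM$ is ergodic and $D\in L^p(\mu)$, then $\int\Delta_R(u,q_\mu)\,d\mu\to0$ as $R\to\infty$.
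\end{lem}
\begin{proof}
Let $V(y)=V_u(y)-q_\mu y$, and let $V^L(y)$ be the average of $V$ over $y+Q_L$. Integrating $\nabla V$ along segments and using invariance, we get $\int|V(y)-V^L(y)|^pd\mu\le CL^p\int|D-q_\mu|^pd\mu$. Also $\nabla V^L(y)=D_L(\theta_yu)-q_\mu$. Poincar\'e's inequality for $V^L$ on $Q_R$ then gives
$$\int\Delta_R(u,q_\mu)\,d\mu\le C\Big(\frac LR\Big)^p\int|D-q_\mu|^pd\mu+C\int|D_L-q_\mu|^pd\mu .$$
Let $R\to\infty$, then $L\to\infty$.
\end{proof}

Next we replace an admissible measure by finitely many ergodic ones, arranged so that their slopes are close to a gradient. Fix a convergence-determining sequence $(\vp_l)$ of $1$-Lipschitz functions on $G\times Y$ with $|\vp_l|\le1$.

\begin{lem}\label{disc}
Assume {\rm(H1)--(H3)}. Let $\cE(P)<\infty$, $\delta>0$ and $l_0\ge1$. There exist $w\in C_c^\infty(\mr^n;\mr^k)$, finitely many disjoint open cubes $U_a\subset G$, points $x_a\in\bigcup G_J$ and ergodic measures $\mu_a\in\cM$ with the following properties. Writing $\bar e_a=\int g(x_a,\cdot)\,d\mu_a<\infty$, $q_a=q_{\mu_a}$ and $U=\bigcup U_a$,
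\begin{gather}
\sum_a|U_a|\bar e_a\le\cE(P)+\delta,\qquad
\Big|\sum_a|U_a|\int\vp_l(x_a,\cdot)\,d\mu_a-\int\vp_l\,dP\Big|\le\delta\quad(l\le l_0),\label{d1}\\
\sum_a\int_{U_a}\Big(|x-x_a|+\rho(x,x_a)(1+\bar e_a)+|\nabla w-q_a|^p\Big)dx+\int_{G\sm U}(1+|\nabla w|^p)\le\delta.\label{d2}
\end{gather}
\end{lem}
\begin{proof}
Write the ergodic decomposition $P=\int\delta_x\otimes\mu\,d\Pi(x,\mu)$. Since $\PP$ is an extreme invariant measure, $\mu\in\cM$ for $\Pi$-a.e.\ $(x,\mu)$. Under $\Pi$, the law of $(x,q_\mu)$ is $\nu:=dx\otimes q_\#P_x$. Let $(w_i)$ generate $\nu$ as in (FMP), and let $\tau>0$.

Choose $J$ and finitely many disjoint \emph{boxes} $A\times B$ that carry $\nu$-mass at least $1-\tau$. Here each $A\subset G_J$ is Borel, of diameter at most $\tau$, with $\rho\le\tau$ on $A\times A$. Each $B\subset\mr^{k\times n}$ is a cube of diameter at most $\tau$ with $\nu(G\times\partial B)=0$.

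Then choose finitely many disjoint Borel sets $\Sigma_a$ of pairs $(x,\mu)$, with positive $\Pi$-masses of sum at least $1-2\tau$, such that on each $\Sigma_a$:
\begin{itemize}
\item $(x,q_\mu)$ stays in a single box;
\item $\int g(x,\cdot)\,d\mu$ and $\int\vp_l(x,\cdot)\,d\mu$, $l\le l_0$, are finite and oscillate by at most $\tau$.
\end{itemize}
Pick $(x_a,\mu_a)\in\Sigma_a$.

For each box, $|\{x\in A:\nabla w_i(x)\in B\}|$ tends to $\nu(A\times B)$. This limit is at least the total mass of the $\Sigma_a$ attached to the box. So for $w=w_i$ with $i$ large, there are disjoint Borel sets $U_a$ with $|U_a|=(1-\tau)\Pi(\Sigma_a)$, on which $(x,\nabla w(x))$ lies in the box of $\Sigma_a$.

With these sets, the errors in \eqref{d1} are at most $4\tau$. The sum in \eqref{d2} is at most $\tau(2+\cE(P)+\tau)+\tau^p$. Finally $|G\sm U|\le3\tau$, so by equi-integrability the last term of \eqref{d2} is small with $\tau$, uniformly in $i$. Fix $\tau$ small. All the integrands are now bounded, so we may approximate the $U_a$ in measure by disjoint finite unions of cubes, and relabel.
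\end{proof}

\begin{theo}\label{upper}
Assume {\rm(H1)--(H5)}. For almost every $\om$, and for every $P$ with $\cE(P)<\infty$, there is a family $(u_\ep)$ in $X$ such that, as $\ep\to0$,
$$P_\ep^{\om,u_\ep}\to P,\qquad E_\ep^\om(u_\ep)\to\cE(P).$$
Hence $E_\ep^\om$ almost surely $\Gamma$-converges to $\cE$ with respect to the convergence of Young measures, and $\inf_XE_\ep^\om\to\min\cE<\infty$.
\end{theo}

\begin{proof}
We first fix $P$, $l_0$ and $\eta\in(0,\frac12)$. The constants $C$ may depend on $\cE(P)$, but not on $\eta$ or $l_0$.

\emph{Step 1: Parameters.} Apply Lemma \ref{disc} with $\delta=\eta^{p+1}$. By (H1), $|q_a|^p\le C(1+\bar e_a)$, so \eqref{d1} and \eqref{d2} give $\int_G|\nabla w|^p\le C$. Put
$$\Lambda=1+\sup\rho,\qquad M=\Lambda(3+\max_a\bar e_a),\qquad\delta'=\delta/(1+\|\nabla w\|_\infty^p).$$
By Lemma \ref{sub} and the ergodic theorem, we can fix $R\ge R_0(\eta,M)$ such that, for all $a$, we have $\int\Delta_R(u,q_a)\,d\mu_a\le\delta$, and the inequality
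\begin{equation}\label{k1}
\fint_{Q_R}g(x_a,T_yz)\,dy\le\bar e_a+1
\end{equation}
holds with $\mu_a$-probability greater than $1-\delta'$.

By (H4), for $\mu_a$-a.e.\ $z=(\om',u)$ and all small $\ep$, the pattern $r=r_\ep^{x_a}(z)$ satisfies
\begin{equation}\label{k2}
\begin{gathered}
\fint_{Q_R}\big|g_\ep(x_a,T_y(\om',r))-g(x_a,T_yz)\big|\,dy\le\delta,\\
\sup_{y\in Q_R}d(\theta_yr,\theta_yu)\le\eta,\qquad\Delta_R(r,q_a)\le\Delta_R(u,q_a)+\delta.
\end{gathered}
\end{equation}
The set of $z$ for which \eqref{k2} holds for all $\ep\le\ep_1$ is coanalytic, hence measurable. So there are $\ep_1>0$ and Borel sets $K_a$, with $\mu_a(K_a)\ge1-\delta'$, on which \eqref{k1} holds and \eqref{k2} holds for all $\ep\le\ep_1$.

The marginal of $\mu_a$ on $\Om$ is $\PP$. Hence, for almost every $\om$, there is $z^a=(\om,u^a)$ at which (E) holds for $\mu_a$ and the functions $g(x_a,\cdot)$, $\mathbf 1_{K_a}$, $\Delta_R(\cdot,q_a)$ and $\vp_l(x_a,\cdot)$. We fix such an $\om$. For $x\in U_a$ we write
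$$\hat e(x)=g(x_a,T_{x/\ep}z^a),\qquad\hat\rho(x)=\rho(x,x_a).$$

\emph{Step 2: Construction.} Let $s\in Q_R$. Keep the points $y_i\in s+R\mz^n$ such that, for some $a$,
$$y_i+Q_R\subset U_a/\ep\qquad\text{and}\qquad T_{y_i}z^a\in K_a .$$
For these points put $u_i=r_\ep^{x_a}(T_{y_i}z^a)$. By (H3), with $x=\ep(y_i+y)$,
\begin{equation}\label{ei}
e_i(y)\le\hat e(x)+\hat\rho(x)(1+\hat e(x))+\Lambda\big|g_\ep(x_a,T_y(\om+y_i,u_i))-\hat e(x)\big| .
\end{equation}
By \eqref{k1} and \eqref{k2}, the mean of $e_i$ is at most $M$, so (H5) applies for small $\ep$. By \eqref{ei}, (E), \eqref{d1} and \eqref{d2}, we have uniformly in $s$
$$\ep^n\sum_i\int_{Q_R}e_i\le\int_U\big(\hat e+\hat\rho(1+\hat e)\big)+\Lambda\delta\le\cE(P)+C\delta+o(1).$$

\emph{Step 3: Choice of the grid.} We average the remainders over $s\in Q_R$. A given point lies in the transition layer of its cube for a proportion at most $n\eta$ of the shifts. Also, the average of $(\ep R)^n\sum\psi(\ep y)$, the sum being over the points $y\in s+R\mz^n$ with $\ep y\in U_a$, equals $\int_{U_a}\psi$. With \eqref{ei} and \eqref{k2}, this gives
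\begin{align*}
\fint\mathcal R_1\,ds&\le n\eta\Lambda\int_U(1+\hat e)+\Lambda\delta,\\
\fint\mathcal R_2\,ds&\le C\eta^{-p}\sum_a\int_{U_a}\big(\Delta_R(\theta_{x/\ep}u^a,q_a)+\delta+|\nabla w-q_a|^p\big)\,dx .
\end{align*}
The set $G\sm G'$ is covered by $G\sm U$, a neighbourhood of $\bigcup\partial U_a$ of measure $o(1)$, the transition layers, and the cubes discarded because $T_{y_i}z^a\notin K_a$. Therefore
$$\fint\mathcal R_3\,ds\le\delta+o(1)+n\eta\int_G(1+|\nabla w|^p)+\frac\delta{\delta'}\sum_a\int_{U_a}\mathbf 1_{Y\sm K_a}(T_{x/\ep}z^a)\,dx .$$
By (E), \eqref{d2} and the choice $\delta=\eta^{p+1}$, each of the three averages is at most $C\eta$ for small $\ep$. We choose $s$ with $\mathcal R_1+\mathcal R_2+\mathcal R_3\le C\eta$.

The element $u$ given by (H5) then satisfies $E_\ep^\om(u)\le\cE(P)+C\eta$. Moreover $|G\sm G'|\le C\eta$, and $d(\theta_{x/\ep}u,\theta_{x/\ep}u^a)\le2\eta$ on $G'\cap U_a$. Using \eqref{d2}, we get for $l\le l_0$
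$$\Big|\int\vp_l\,dP_\ep^{\om,u}-\sum_a\int_{U_a}\vp_l(x_a,T_{x/\ep}z^a)\,dx\Big|\le C\eta .$$
By (E) and \eqref{d1}, it follows that $|\int\vp_l\,d(P_\ep^{\om,u}-P)|\le C\eta$ for small $\ep$.

\emph{Step 4: Conclusion.} Let $\cE^\om_+(P)$ be the infimum of $\limsup_\ep E_\ep^\om(u_\ep)$ over the families with $P_\ep^{\om,u_\ep}\to P$. By diagonal arguments, this infimum is attained when finite, and $\cE_+^\om$ is lower semicontinuous. Letting $\eta\to0$ and $l_0\to\infty$ along sequences, we obtain $\cE^\om_+(P)\le\cE(P)$ almost surely, for each fixed $P$.

The set $\{(P,\cE(P)):\cE(P)<\infty\}$ is a separable metric space. Almost surely the inequality holds on a countable dense subset of it, hence on all of it. Theorem \ref{lower} gives the reverse inequality. Finally, (H5) with no cubes shows that $\inf E_\ep^\om$ is bounded. The convergence of the infima then follows from the compactness in Theorem \ref{lower}.
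\end{proof}

\subsection{The cell problem}
We define
\begin{multline*}
\fh(x,\xi)=\inf\Big\{\int g(x,\cdot)\,d\mu:\ \mu\in\cM,\\ q_\#\mu\text{ is a homogeneous gradient Young measure with barycenter }\xi\Big\}.
\end{multline*}
The next statement relates $\fh$ to \eqref{old}. It needs no gluing, and is akin to the semi-uniform ergodic theorems for random systems (see \cite{jk}).

\begin{pro}\label{cell}
Assume {\rm(H1)} and {\rm(H2)}, and let $x\in\bigcup G_J$. Then, for almost every $\om$,
$$\alpha(x)=\inf_\xi\fh(x,\xi)=\inf_{\mu\in\cM}\int g(x,\cdot)\,d\mu=\lim_{R\to\infty}\inf_u\fint_{B_R}g(x,T_y(\om,u))\,dy .$$
\end{pro}
\begin{proof}
Let $\beta$ be the infimum over $\cM$. By ergodic decomposition it may be restricted to ergodic $\mu$. For these $q_\#\mu$ is a Dirac mass, so $\beta=\inf_\xi\fh(x,\xi)$. For an ergodic $\mu$ and almost every $\om$, (E) provides $u$ such that the averages of $g(x,T_y(\om,u))$ tend to $\int g(x,\cdot)\,d\mu$. Hence $\inf_u\limsup_R\le\beta$.

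Conversely, apply Theorem \ref{lower} on a ball, to the integrand $g(x,\cdot)$ with $x$ frozen and no dependence on $\ep$. It gives $\liminf_R\inf_u\ge\beta$. Since $\limsup_R\inf_u\le\inf_u\limsup_R$, all these quantities are equal.
\end{proof}

\begin{coro}\label{macro}
Let $F_{\rm hom}(v)=\int_G\fh(x,\nabla v)\,dx$ for $v\in W^{1,p}(G;\mr^k)$. Almost surely:
\begin{itemize}
\item[i)] Under {\rm(H1)} and {\rm(H2)}, if the macroscopic fields of $u_\ep$ satisfy $\nabla v_\ep\rightharpoonup\nabla v$ in $L^p$, then
$$\liminf_{\ep\to0} E_\ep^\om(u_\ep)\ge F_{\rm hom}(v)\ge\int_G\alpha .$$
\item[ii)] Under {\rm(H1)--(H5)}, for every $v$ with $F_{\rm hom}(v)<\infty$ there is such a family with $E_\ep^\om(u_\ep)\to F_{\rm hom}(v)$. Moreover $\inf E_\ep^\om\to\min F_{\rm hom}$.
\end{itemize}
In case {\rm ii)}, the bound \eqref{old} is attained if and only if some $v$ satisfies $\fh(x,\nabla v(x))=\alpha(x)$ a.e. This always holds when $k=0$.
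\end{coro}
\begin{proof}
It suffices to show that $F_{\rm hom}(v)=\inf\{\cE(P):P\in\cA,\ \nabla v_P=\nabla v\}$. The assertions then follow from Theorems \ref{lower} and \ref{upper}, a diagonal argument, and Proposition \ref{cell}.

If $P\in\cA$, then by (KP) $P_x$ is a competitor for $\fh(x,\nabla v_P(x))$ for a.e.\ $x$. This gives one inequality.

For the other, note that the homogeneous gradient Young measures with $p$-th moment at most a given constant form a closed set, by (FMP) and a diagonal argument. So the constraint defining $\fh$ is Borel. By the measurable selection theorem \cite[Propositions 7.47 and 7.50]{bs}, $\fh(x,\nabla v(x))$ is Lebesgue measurable, and for $\delta>0$ there is a measurable choice $P_x$ of $\delta$-optimal competitors. If $F_{\rm hom}(v)<\infty$, the resulting $P$ is admissible by (H1) and (KP), and $\cE(P)\le F_{\rm hom}(v)+\delta$.
\end{proof}

\subsection{Discussion of the hypotheses}
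We first check that the setting of \cite[Theorem 1]{bss} satisfies (H1) and (H2) with $k=0$. We read that setting with a standard probability space and Borel dependence on the parameters. We take the coercivity of its minorant $f_0$ in sequential form, which is how it is used in the tightness proof there. Then (H1) holds with $h(u)=\sup_yf_0(\theta_{-y}u,y)$, by stationarity.

For (H2), let $\varrho(x,x')$ be the supremum over $\om$ of the distance, in the metric of $\Gamma$-convergence, between the limit integrands at $x$ and $x'$. The uniform measurability assumed in \cite{bss} says that $\varrho(x,x+t)\to0$ in measure as $t\to0$. So for some $r_i\to0$, the averages $b_i(x)$ of $\varrho(x,\cdot)$ over $B(x,r_i)$ tend to $0$ a.e. By Egorov's theorem, they do so uniformly on suitable compact sets $G_J$. If $|x-x'|<r_i$, averaging the triangle inequality over the intersection of the two balls gives
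$$\varrho(x,x')\le2^n\big(b_i(x)+b_i(x')\big).$$
So the limit integrand is continuous in $x\in G_J$. Together with the uniform $\Gamma$-convergence, this gives (H2).

The following examples have $n=1$, $k=0$ and $G=(0,1)$.

\begin{example}[Gluing cannot be omitted]\label{nolimit}
Let $\Om$ be a point. Let $X$ be the closure, for local uniform convergence, of the translates of $b(y)=\sin\log(1+|y|)$. It is compact, and consists of these translates and of the constants in $[-1,1]$. Let
$$g_\ep(x,u)=|u(0)-\sin\log x|^2 .$$
The hypotheses of \cite{bss} hold, as do (H1)--(H4), and $\alpha=0$. Along $\ep=e^{-2j\pi}$ we have $E_\ep(b)\to0$.

Along $\ep=e^{-(2j+1)\pi}$, the function $u(x/\ep)$ is either constant or equal to $-\sin\log(\ep+|x-x_0|)$ for some $x_0$. A subsequence converges a.e.\ to a constant or to some $-\sin\log|x-x_0|$. None of these equals $\sin\log x$, so $\min E_\ep$ stays away from $0$ along this sequence. Thus $\min E_\ep$ has no limit.
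\end{example}

\begin{example}[(H4) cannot be replaced by $\Gamma$-convergence of the integrands]
Let $X$ be a point, $\Om=\mr/\mz$, $g_\ep(\om)=1+\cos(2\pi\lfloor1/\ep\rfloor\om)$ and $g=0$. The integrands $y\mapsto g_\ep(\om+y)$ $\Gamma$-converge to $0$ uniformly in $\om$, and all hypotheses but (H4) hold. Yet $E_\ep^\om\to1$.
\end{example}

\begin{example}[The sets $G_J$ cannot be omitted]
Suppose that (H2) is assumed only for constant sequences $x_i=x$. Then Theorem \ref{lower} fails. Indeed, take a Borel null set in the plane containing a line of every direction \cite[Chapter 7]{fa}. Its image under $(x,t)\mapsto(1/x,t/x)$ is null and contains, for each $\om$, a segment $\{(x,\om+s(\om)x):0<x<1\}$. Take the union of its images under the shears $(x,t)\mapsto(x,t+jx)$, $j\in\mathbb N$, and project it to a null set $B\subset G\times\mr/\mz$.

Let $X$ be a point, $\Om=\mr/\mz$ and $g_\ep=1-\mathbf 1_B$. The only admissible measure has energy $1$. But for every $\om$, we have $E_\ep^\om=0$ along $\ep=1/(s(\om)+j)$.
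\end{example}

\section{Non-convex random homogenization}\label{int}

\subsection{Removing the local averages}
In both applications the energy of interest is $F_\ep=\int_G\ell_\ep$, for a density $\ell_\ep\ge0$. As in \cite{am,bss}, the integrand of \eqref{energy} is the average of $\ell_\ep$ over $B(x,c\ep)$. Functions on $G$ are extended arbitrarily to $\mr^n$.

\begin{lem}\label{avg}
In this situation, Theorems \ref{lower} and \ref{upper} and Corollary \ref{macro} hold for $F_\ep$, with \eqref{lb} taken for $A=G$ and the convergence of the macroscopic fields understood locally in $G$.
\end{lem}
\begin{proof}
Let $U\Subset G$. By Fubini's theorem and the Lipschitz regularity of $G$, for small $\ep$,
$$E_\ep^\om(u;U)\le F_\ep\le E_\ep^\om(u)+CE_\ep^\om(u;G\sm U).$$
For the lower bound, apply Theorem \ref{lower} on connected Lipschitz sets $U$ that increase to $G$. The limit measure is admissible on $G$ by (KP). For the family of Theorem \ref{upper}, \eqref{lb} gives $\limsup E_\ep^\om(u_\ep;G\sm U)\le\int_{(G\sm U)\times Y}g\,dP$, which tends to $0$ as $U$ increases to $G$.
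\end{proof}

\subsection{Vectorial integral functionals}
Let $L(x,\om,\xi)$ be a Borel function on $\mr^n\times\Om\times\mr^{k\times n}$, quasiconvex in $\xi$. Assume that, for some modulus of continuity $\varpi$,
$$c|\xi|^p\le L\le C(1+|\xi|^p),\qquad|L(x,\om,\xi)-L(x',\om,\xi)|\le\varpi(|x-x'|)(1+|\xi|^p).$$
We consider
$$F_\ep^\om(v)=\int_GL\big(x,\om+\tfrac x\ep,\nabla v(x)\big)\,dx .$$
Let $X$ be $L^p_\loc(\mr^n;\mr^k)$ modulo constants, and associate to $v$ the profile $u(y)=v(\ep y)/\ep$. Fix a smooth mollifier $\kappa$ supported in $B_1$, and put
$$g_\ep(x,\om,u)=\fint_{B_1}L(x+\ep t,\om+t,\nabla u(t))\,dt,\qquad D(u)=\nabla(\kappa*u)(0),$$
with $g_\ep=\infty$ if $u\notin W^{1,p}(B_1)$.

\begin{theo}\label{vectorial}
Almost surely, $F_\ep^\om$ $\Gamma$-converges to $\cE$ with respect to the convergence of Young measures. In particular, $P$ is the limit of the Young measures of a bounded family in $W^{1,p}(G;\mr^k)$ if and only if $P\in\cA$ and $\int\|\nabla u\|_{L^p(B_1)}^pdP<\infty$.
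\end{theo}
\begin{proof}
(H1) holds with $h=c\fint_{B_1}|\nabla u|^p$, by the Poincar\'e and Rellich theorems. (H2) follows from the continuity in $x$ and the weak lower semicontinuity of nonnegative quasiconvex integrals with $p$-growth \cite{af}. (H3) is clear, and (H4) holds with $r_\ep^x(\om,u)=u$.

For (H5), let $w_\ep=w(\ep\,\cdot)/\ep$. Let $0\le\zeta\le1$ equal $1$ on $Q_{(1-2\eta/3)R}$ and vanish outside $Q_{(1-\eta/3)R}$, with $|\nabla\zeta|\le C/(\eta R)$. Put
$$u=w_\ep+\sum_i\zeta(\cdot-y_i)\big(u_i(\cdot-y_i)+c_i-w_\ep\big).$$
For large $R$ the condition on $d$ holds, and the energy density of $u$ equals $e_i$ on the inner cubes. By the growth conditions, for small $\ep$ the rest of the energy is at most
$$C(\mathcal R_1+\mathcal R_3)+\frac{C\ep^n}{(\eta R)^p}\sum_i\int_{\operatorname{supp}\nabla\zeta}\big|u_i+c_i-w_\ep(y_i+\cdot)\big|^p .$$
For a suitable $c_i$, we split the last integrand into three differences.
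\begin{itemize}
\item The difference $u_i-\kappa*u_i$ is controlled by $\nabla u_i$ near $\operatorname{supp}\nabla\zeta$. It contributes at most $C\mathcal R_1$.
\item The difference between $\kappa*u_i=V_{u_i}$ and the best affine map of gradient $\nabla w(\ep y_i)$ contributes at most $C\mathcal R_2$.
\item The Taylor remainder of $w_\ep$ at $y_i$ is $O(\ep R^2)$. For small $\ep$ it contributes at most the volume of the layers, hence at most $\mathcal R_3$.
\end{itemize}
This proves \eqref{glue}, and Lemma \ref{avg} applies.
\end{proof}

Mollification at scale $\ep$ does not change weak limits. So Corollary \ref{macro} shows that $F_{\rm hom}$ is the usual homogenized functional of \cite{dmm,memi}.

The gain of \eqref{new} over \eqref{old} is already visible for $n=2$, $k=1$ and $L=|\xi|^2+|\xi-b(x)|^2$, with $b\in C_c^\infty(\mr^2;\mr^2)$. Here $\int_G\alpha=\frac12\int_G|b|^2$, whereas
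$$\min F_{\rm hom}=\tfrac12\int_G|b|^2+2\min_v\int_G|\nabla v-\tfrac b2|^2 .$$
This is strictly larger unless $b$ is a gradient in $G$.

\section{Application to the two-scale problem of Alberti--M\"uller}\label{amsec}
Following \cite{bss}, we consider on $H^2(0,1)$ the functional
$$F_\ep^\om(v)=\int_0^1\ep^4(v'')^2+\ep^{-2}W(v')+\ep^{-2}m(x)\,a(\om,\tfrac x\ep)\,v^2\,dx,\qquad W(s)=(1-s^2)^2 .$$
The weight $a(\om,t)=a(\om+t,0)$ is Borel with values in $[1,2]$. The function $m$ is Borel with values in $[m_-,m_+]\subset(0,\infty)$, and is extended to $\mr$. With $u(t)=v(\ep t)/\ep$ we have
\begin{equation}\label{micro}
\ep^{-1}F_\ep^\om(v)=\int_0^{1/\ep}\ep^2(u'')^2+\ep^{-2}W(u')+m(\ep t)a(\om,t)u^2\,dt .
\end{equation}

\subsection{Verification of the hypotheses}
Let $X=L^2_\loc(\mr)$, $k=0$, $I=(-\frac12,\frac12)$ and $A_0=2\int_{-1}^1\sqrt W=\frac83$. A function is a \emph{sawtooth} if its derivative takes the values $\pm1$ and has finitely many jumps on bounded sets. We let $N(u)$ be the number of jumps in $I$. We put
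\begin{align*}
g_\ep(x,\om,u)&=\int_I\ep^2(u'')^2+\ep^{-2}W(u')+m(x+\ep t)a(\om,t)u^2\,dt&&\text{if }u\in H^2(I),\\
g(x,\om,u)&=A_0N(u)+m(x)\int_Ia(\om,t)u^2\,dt&&\text{if $u$ is a sawtooth on $I$},
\end{align*}
with the value $+\infty$ otherwise. By Proposition \ref{cell}, $\alpha(x)=\alpha_{m(x)}$, where
$$\alpha_m=\inf_{\mu\in\cM}\int\Big(A_0N(u)+m\int_Ia\,u^2\Big)d\mu$$
is the cell energy of \cite{bss}. The measures in this infimum are carried by sawtooth functions.

\begin{theo}\label{gammaam}
Almost surely, $F_\ep^\om$ $\Gamma$-converges to $\cE$ with respect to the convergence of Young measures, and $\min F_\ep^\om\to\int_0^1\alpha_{m(x)}dx$. The limit points of the Young measures of asymptotically minimizing families are exactly the $P$ such that $P_x$ attains $\alpha_{m(x)}$ for a.e.\ $x$.
\end{theo}
\begin{proof}
By Lemma \ref{avg} it suffices to check the hypotheses. (H1) holds with $h=\min(1,m_-)\int_I(W(u')+u^2)$, and we note that $\sup_Iu^2\le C(1+h(u))$.

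By the theorems of Lusin, Lebesgue and Egorov, there are compact sets $G_J$ on which $m$ is continuous and $\int_I|m(x+\ep t)-m(x)|\,dt\to0$ uniformly. Sequences of bounded energy in (H2) converge uniformly on $I$. So (H2) follows from the Modica--Mortola compactness and lower bound \cite{mm} applied to $u_i'$; for $\ep_i=0$ one uses the semicontinuity of the total variation.

(H3) holds with
$$\rho(x,x')=C\sup_{0\le\ep\le1}\int_I|m(x+\ep t)-m(x'+\ep t)|\,dt .$$
Small values of $\ep$ are handled by the choice of $G_J$, and the others by the continuity of translations in $L^1$.

In (H4), $u$ is a sawtooth on $\mr$, with jump set $\Sigma$. Define $r_\ep$ by $r_\ep(0)=u(0)$ and $r_\ep'=u'\tanh(\dist(\cdot,\Sigma)/\ep^2)$. Then $r_\ep\to u$ locally uniformly. The first two terms of the density add up to $2\ep^{-2}\cosh^{-4}(\dist(\cdot,\Sigma)/\ep^2)$, which tends to $A_0\sum_{t\in\Sigma}\delta_t$. Its integral over $y+I$ therefore converges for a.e.\ $y$, locally boundedly. This gives (H4).

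We turn to (H5). The middle third of each component of $Q_R\sm Q_R'$ contains a point $y$ with $e_i(y)\le6M/\eta$. Hence $y+I$ contains a point where $|u_i|+|u_i'|\le H=H(M,\eta)$. We keep $u_i$, translated by $y_i$, between the two points so obtained. For large $R$ this ensures the condition on $d$.

We fill each remaining gap continuously with a sawtooth. For large $R$ we can choose it bounded by $H+1$, and by $1$ at distance more than $H+2$ from the ends of the gap. We can also keep its corners at distance at least $\frac12$ from each other and from these ends.

Let $\psi(s)=-s(1-s)^2\mathbf 1_{[0,1]}(s)$. A jump of size $\lambda$ of the derivative at $t_0$ is removed by adding $\lambda\ep^2\psi(\pm(t-t_0)/\ep^2)$. We choose the sign so that the correction is supported in the gap. Each correction costs at most $C(1+\lambda^4)$ in \eqref{micro}. The gaps thus cost at most $C$ per unit length, plus $C(H)$ per cube. Once $\eta R\ge C(H)$, their contribution to $E_\ep^\om$ is at most $C\mathcal R_3$. This proves \eqref{glue}.
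\end{proof}

\subsection{Reduction to a problem on point sets}
For a bounded interval $J$ and a weight $m_-\le b\le2m_+$, let
$$S_b(J)=\min\Big\{A_0\#Z+\int_Jb(t)\dist(t,Z)^2dt:\ Z\subset\overline J\text{ finite and nonempty}\Big\}.$$
Clearly $S_b(J)\le C(1+|J|)$, and $S_b(J)$ is concave in $b$. For adjacent intervals,
\begin{equation}\label{add}
0\le S_b(J)+S_b(J')-S_b(J\cup J')\le2A_0 .
\end{equation}
The first inequality follows by taking the union of two competitors. The second follows by splitting a competitor and adding the common endpoint to both parts.

An optimal $Z$ satisfies $\dist(\cdot,Z)\le C$ on $J$, because adding a point at distance $\lambda$ from $Z$ lowers the integral by at least $m_-\lambda^3/8$. Its points are at least $1/C$ apart, because removing a point at distance $\lambda\le1$ from another one raises the integral by at most $C\lambda$. The first property gives
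\begin{equation}\label{lip}
|S_b(J)-S_{b'}(J)|\le C\int_J|b-b'| .
\end{equation}

\begin{lem}\label{sharp}
Let $b(t)=m(\ep t)a(\om,t)$ and $J=(0,1/\ep)$. For small $\ep$ and every $\om$,
$$|\ep^{-1}\min F_\ep^\om-S_b(J)|\le C .$$
\end{lem}
\begin{proof}
\emph{Upper bound.} Let $Z$ be optimal. Take the sawtooth of modulus $\dist(\cdot,Z)$ that changes sign at each point of $Z$. Its corners are the midpoints $t_0$ of the gaps of $Z$. On $|t-t_0|\le\ep$, replace its derivative by $\pm\tanh((t-t_0)/\ep^2)/\tanh(1/\ep)$. This profile is odd and bounded by $1$. So the new function still vanishes on $Z$ and is bounded by $\dist(\cdot,Z)$. Each corner costs at most $A_0+C\ep$, and $\#Z\le C/\ep$. Hence \eqref{micro} is at most $S_b(J)+C$.

\emph{Lower bound.} Let $u$ be a minimizer of \eqref{micro}, so that its energy is at most $C/\ep$. Let $\mathcal T$ be the integral of the first two terms, and $\delta=\sqrt\ep$. Define $\sigma:J\to\{\pm1\}$ by starting with $\sigma u'(0)\ge0$ and switching each time $\sigma u'$ reaches $-1+\delta$. Let $N$ be the number of switches. Between two switches $u'$ crosses $[-1+\delta,1-\delta]$, so $\mathcal T\ge(N-1)(A_0-4\delta^2)$. Consequently $N\le C/\ep$ and
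$$A_0(N+1)\le\mathcal T+C .$$
Where $\sigma u'\ge0$, we have $|u'-\sigma|\le\sqrt{W(u')}$. Elsewhere, $|u'-\sigma|\le2$ and $W(u')\ge\delta^2$. Since $\int_JW(u')\le C\ep$, we obtain
$$\int_J|u'-\sigma|\le\int_J\Big(\sqrt{W(u')}+2\delta^{-2}W(u')\Big)\le C .$$

Let $L_0$ be a large constant. Among the $N+1$ intervals on which $\sigma$ is constant, cut those longer than $2L_0$ into pieces of length between $L_0$ and $2L_0$. On each resulting interval $K$, let
$$\beta(K)=\min_{z\in\mr}\int_Kb(t)(t-z)^2dt\le C .$$
On $K$, the function $u$ differs from an affine function of slope $\sigma$ by at most $\int_K|u'-\sigma|$. Hence
$$\int_Kb\,u^2\ge\beta(K)-C\int_K|u'-\sigma| .$$
The optimal $z$ lies in $K$, so $S_b(K)\le A_0+\beta(K)$. If $K$ comes from a cut and $L_0$ is large, we even have $S_b(K)\le m_-|K|^3/12\le\beta(K)$. Summing over $K$ and using \eqref{add},
$$S_b(J)\le A_0(N+1)+\int_Jb\,u^2+C\le\ep^{-1}\min F_\ep^\om+C.\qedhere$$
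\end{proof}

\subsection{The next term of the minimal energy}
Let $\mathcal F_J$ be generated by the integrals of $a(\om,\cdot)$ over subintervals of $J$. We say that $a$ has \emph{finite range} $r$ if these $\sigma$-algebras, and those they generate for unions of intervals, are independent for sets at distance greater than $r$.

\begin{theo}\label{clt}
Assume that $m$ is Lipschitz.
\begin{itemize}
\item[i)] $\EE\min F_\ep^\om=\int_0^1\alpha_{m(x)}dx+o(\sqrt\ep)$. The error is $O(\ep)$ if $m$ is constant.
\item[ii)] If $a$ has finite range, there is a continuous function $m\mapsto\sigma_m\ge0$ such that
$$\frac1{\sqrt\ep}\Big(\min F_\ep^\om-\int_0^1\alpha_{m(x)}dx\Big)\longrightarrow\mathcal N\Big(0,\int_0^1\sigma_{m(x)}^2dx\Big)\quad\text{in law.}$$
\item[iii)] Suppose moreover that there are $a_1\ne a_2$ such that, for every $\ell$, both events $\{a=a_i\text{ on }(0,\ell)\}$ have positive probability. Then $\sigma_m>0$ for all $m$.
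\end{itemize}
\end{theo}

All these assumptions hold if $a$ equals $2$ within distance $1$ of a Poisson process and $1$ elsewhere. The order $\sqrt\ep$ is then exact.

\begin{proof}
By Lemma \ref{sharp} we may replace $\min F_\ep^\om$ by $\ep S$, where $S=S_b((0,1/\ep))$. For a deterministic function or constant $f$, we write $S[f](J)=S_{fa}(J)$.

\emph{Step 1: The mean.} For constant $m$, Theorem \ref{gammaam} and bounded convergence give $\EE S[m]((0,\ell))/\ell\to\alpha_m$. By \eqref{add} and Fekete's lemma,
\begin{equation}\label{fek}
\ell\alpha_m\le\EE S[m]((0,\ell))\le\ell\alpha_m+2A_0 .
\end{equation}
This proves i) for constant $m$. Note that $\alpha_m$ is concave and locally Lipschitz in $m$.

Next let $f$ be affine on $J=(0,\ell)$, with end values $m_0,m_1$ and mean $\bar m$. We claim that
\begin{equation}\label{hh}
\tfrac\ell2(\alpha_{m_0}+\alpha_{m_1})-2A_0\le\EE S[f](J)\le\ell\alpha_{\bar m}+4A_0 .
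\end{equation}
Indeed, $f$ is the average over $s\in J$ of the step functions equal to $m_0$ on $(0,s)$ and to $m_1$ on $(s,\ell)$. Concavity, \eqref{add} and \eqref{fek} then give the first inequality. Similarly, $\bar m$ is the average of the cyclic shifts of $f$. By \eqref{add} and stationarity, each shift has expected energy at least $\EE S[f](J)-2A_0$. Concavity and \eqref{fek} give the second inequality. By concavity of $\alpha$, the integral $\int_J\alpha_{f(t)}dt$ lies between the same bounds.

Divide $(0,1)$ into $N=\lfloor1/(K\sqrt\ep)\rfloor$ equal intervals, with $K$ fixed. Replace $m$ by its piecewise affine interpolant. This changes $m$ by $o(1/N)$ in $L^1$. By \eqref{lip}, \eqref{add} and \eqref{hh},
$$\Big|\ep\,\EE S-\int_0^1\alpha_{m(x)}dx\Big|\le C\ep N+o(1/N)+\int_0^1\Theta_N(x)\,dx,$$
where $\Theta_N(x)=\alpha_{\bar m}-\frac12(\alpha_{m_0}+\alpha_{m_1})$ is computed on the interval containing $x$.

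The functions $N\Theta_N$ are bounded. They tend to $0$ at every $x$ such that either $\alpha$ is differentiable at $m(x)$ or $m'(x)=0$. This covers almost every $x$, since $\alpha$ has countably many corners and $m'=0$ a.e.\ on each level set of $m$. The right-hand side is therefore at most $C\sqrt\ep/K+o(\sqrt\ep)$. Letting $K\to\infty$ proves i).

\emph{Step 2: The fluctuations.} Fix $\ell>r$. Cut $(0,1/\ep)$ into $N=\lfloor1/(\ep\ell)\rfloor$ intervals $J_i$ of length $\ell$ and a shorter remainder, and let $X_i=S_b(J_i)$. Merge neighbouring intervals in pairs, and repeat. At stage $j\ge0$ there are at most $N2^{-j}$ mergers. By \eqref{add}, their defects are bounded by $2A_0$, and they form a $1$-dependent sequence. So their centered sum has $L^2$ norm at most $C(N2^{-j})^{1/2}$. Summing over $j$,
\begin{equation}\label{blocks}
\limsup_{\ep\to0}\sqrt\ep\,\Big\|S-\EE S-\sum_i(X_i-\EE X_i)\Big\|_{L^2}\le\frac C{\sqrt\ell}.
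\end{equation}
By \eqref{lip} and stationarity, $\ep\Var\sum X_i\to\int_0^1\tau_\ell(m(x))\,dx$, where $\tau_\ell$ is the continuous function
$$\tau_\ell(m)=\frac1\ell\Big(\Var S[m]((0,\ell))+2\Cov\big(S[m]((0,\ell)),S[m]((\ell,2\ell))\big)\Big).$$
The $X_i$ are uniformly bounded and $1$-dependent. By the central limit theorem for such arrays \cite{or}, $\sqrt\ep\sum(X_i-\EE X_i)$ tends in law to $\mathcal N(0,\int_0^1\tau_\ell(m(x))\,dx)$; this is trivial if the variance is $0$.

For constant $m$, \eqref{blocks} shows that
$$\sigma_m^2=\lim_{L\to\infty}L^{-1}\Var S[m]((0,L))$$
exists, and that $|\sigma_m-\sqrt{\tau_\ell(m)}|\le C/\sqrt\ell$ uniformly on $[m_-,m_+]$. Letting $\ell\to\infty$ in \eqref{blocks} and using i) proves ii).

\emph{Step 3: Positivity.} We use a projection argument of the type found in \cite{wa}. Let $m$ be constant, and let $B\subset(0,L)$ be an interval of length $\ell$ at distance more than $r+1$ from the ends. By \eqref{add}, $S[m]((0,L))$ is the sum of $S[m](B)$, of two terms independent of $\mathcal F_B$, and of an error bounded by a constant $C_1$ that does not depend on $\ell$. Hence $\EE\big[S[m]((0,L))\mid\mathcal F_B\big]$ is within $C_1$ of $S[m](B)$ plus a constant.

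The points of an optimal set are uniformly separated, so $\int_B\dist(t,Z)^2dt\ge c\ell-C$. The values of $S[m](B)$ on the two events in iii) therefore differ by at least $c'\ell-C$. Fix $\ell$ so that this exceeds $2C_1+1$. The conditional expectation then has variance at least some $c''>0$, independent of $B$ and $L$.

The interval $(0,L)$ contains a number proportional to $L$ of such intervals $B$, at mutual distances greater than $r$. The corresponding centered conditional expectations are orthogonal. By Bessel's inequality, $\Var S[m]((0,L))$ grows at least linearly in $L$, so $\sigma_m>0$.
\end{proof}

\end{document}
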